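\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Shibata's theorem on ample canonical heights]
{A short proof of Shibata's theorem on ample canonical heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{notation}{Notation and Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Shibata proved that the zeros of the lower ample canonical height over a number
field are not Zariski dense for numerically polarized endomorphisms, for
automorphisms in Picard number at most two, and for endomorphisms of abelian
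varieties and of smooth surfaces. We give a short proof, which applies to all
points of bounded degree. A telescoping estimate produces a nef class whose Weil
height is bounded on the zero set, and every case is deduced from the geometry of
this one class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a smooth projective variety $X$ over
$\Qb$, and let $h\geq 1$ be a height attached to an ample divisor $H$. When
$f^*H\sim \delta H$ with $\delta>1$, the canonical height
$\lim_n\delta^{-n}h\circ f^n$ of Call and Silverman \cite{CaSi93} differs from
$h$ by a bounded function. It therefore has only finitely many zeros over each
number field.

Shibata \cite{Shi19} proposed an extension of this fact to every $f$ whose
dynamical degree
$$\delta_f=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n}$$
exceeds $1$. Let $l_f$ be the least integer $l\geq 0$ such that
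$h(f^n(x))=O_x(\delta_f^n n^l)$ for all $x\in X(\Qb)$; its existence will be
reproved in Section \ref{sec:nef}. The \textit{lower ample canonical height} and
its zero set are
$$\underline h_f(x)=\liminf_{n\to\infty}\frac{h(f^n(x))}{\delta_f^n n^{l_f}},
\qquad Z_f=\{x\in X(\Qb)\mid \underline h_f(x)=0\}.$$

\begin{conj}[{\cite[Conjecture 1.3]{Shi19}}]\label{conj}
If $\delta_f>1$, then for each number field $K$ the $K$-rational points of $Z_f$
lie in a proper closed subset $V\subset X$ with $f(V)\subset V$.
\end{conj}

The main theorem of \cite{Shi19} establishes this conjecture in four cases. We
give a new proof, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety and $f$ a surjective endomorphism of $X$
with $\delta_f>1$, both defined over a number field $k$. Assume one of the
following.
\begin{itemize}
\item {\rm (Corollary \ref{cor:big})} Some ample $\R$-divisor $L$ satisfies
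$f^*L\equiv\delta_fL$.
\item {\rm (Theorem \ref{thm:aut})} $f$ is an automorphism and $X$ has Picard
number at most two.
\item {\rm (Theorem \ref{thm:ab})} $X$ is abelian.
\item {\rm (Theorems \ref{thm:aut} and \ref{thm:surf})} $\dim X=2$.
\end{itemize}
Then for every $r\geq 1$ the set
$$Z=\{x\in Z_f\mid [k(x):k]\leq r\}$$
lies in a proper closed subset $V$ with $f(V)\subset V$. In particular,
Conjecture \ref{conj} holds for $f$.
\end{thm}

The definition gives $\underline h_f\circ f=\delta_f\underline h_f$, so
$f(Z)\subset Z$. We can thus take for $V$ the closure of $Z$, and what has to be
shown is that \emph{$Z$ is not Zariski dense}.

The proof rests on one observation, valid for every $f$ with $\delta_f>1$
(Theorem \ref{thm:nef}). There is a nef class $D\not\equiv0$ in
$\Pic(X)\otimes\R$ such that
$$f^*D=\delta_fD\qquad\text{and}\qquad -c\leq h_D\leq c\,(1+\underline h_f)$$
for some constant $c$. Hence the ordinary Weil height $h_D$ is bounded on $Z_f$,
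and after this neither $l_f$ nor $\underline h_f$ appears again. In the first case
$D$ is big, and Northcott's theorem applies. The two kinds of automorphisms are
treated together, by adding to $D$ the corresponding class for $f^{-1}$. On an
abelian variety, the parallelogram law shows that the quadratic part of $h_D$
vanishes on $Z_f-Z_f$. For a non-invertible map of any other surface, we show that
$D$ is big or is pulled back from a curve.

The proof in \cite{Shi19} determines the growth of heights case by case, and
follows $l_f$ through iterates, products, covers and contractions. It uses the
theorems of Faltings and Chevalley--Weil, the dynamical Mordell--Lang theorem for
\'etale maps, Matsuzawa's bound on height growth, the existence of points of
maximal arithmetic degree, and the structure results of Fujimoto and of
Matsuzawa--Sano--Shibata \cite{MSS18} for surface endomorphisms. None of these is
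needed here. We use textbook facts on heights, Picard groups and abelian
varieties, together with the Enriques classification, and we quote no theorem about
dynamics. The finer descriptions of $Z_f$ given in the individual sections of
\cite{Shi19} are not part of its main theorem, and we do not pursue them.

There is other work on these questions. Matsuzawa \cite{Mat20} treated Shibata's
conjecture on further classes of varieties, including those of Fano type. Meng and
Zhang \cite{MeZh19} gave another analysis of non-invertible surface maps, singular
surfaces included, through an equivariant minimal model program. Matsuzawa, Meng,
Shibata and Zhang \cite{MMSZ20} proved, on surfaces and abelian varieties among
others, that the points of bounded degree with $\lim_n h(f^n(x))^{1/n}<\delta_f$
are not dense. Such points belong to $Z_f$, so Theorem \ref{thm:main} recovers
their result in the four cases above.

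Several of our steps adapt known ideas. The nef eigenclass comes from Birkhoff's
theorem \cite{Bir67} and was used for heights by Kawaguchi and Silverman
\cite{KaSi16a}, who also extended Tate's telescoping sum to Jordan blocks
\cite{KaSi16b}. A comparison of nef heights with $\underline h_f$ when $l_f=0$ is
in \cite[Section 3]{Shi19}. Eigenvalue bounds on $\Pic^0$, and their use in passing
from numerical to linear equivalence, appear in \cite{MeZh19} and \cite{SXY25}.
Combining the eigenclasses of $f$ and $f^{-1}$ is the method of Silverman
\cite{Sil91}, Kawaguchi \cite{Kaw08} and Lesieutre--Satriano \cite{LeSa21}. The
rationality argument ending Section \ref{sec:ab} shortens one in \cite{KaSi16b}.
The sources of the lemmas on surfaces are given in Section \ref{sec:surf}.

Section \ref{sec:basic} collects preliminaries, and Section \ref{sec:nef}
constructs $D$. Sections \ref{sec:aut}, \ref{sec:ab} and \ref{sec:surf} deal with
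automorphisms, abelian varieties and non-invertible maps of surfaces.

\begin{notation}
\begin{itemize}
\item[]
\item Varieties and points are over $\Qb\subset\mathbb C$. The symbols
$X,f,H,h,k,r,Z$ keep the meaning they have above. We put $\delta=\delta_f>1$ and
$m=\dim X$.
\item A subscript $\R$ or $\mathbb C$ denotes tensor product with that field.
Numerical equivalence is written $\equiv$, and $N^1(X)$ is the lattice of divisors
modulo $\equiv$. Its rank is $\rho(X)$. We put $\deg L=L\cdot H^{m-1}$.
\item Enlarging $k$ can only enlarge $Z$. So we assume that $H$, and some divisors
generating $N^1(X)$, are defined over $k$.
\item The letter $c$ denotes positive constants, which may change from line to
line but never depend on a point $x$ or an exponent $n$. We write $u\prec v$ for
$u\leq cv$, and $u\asymp v$ for $u\prec v\prec u$.
\end{itemize}
\end{notation}

\section{Basic facts on heights and pull-backs}\label{sec:basic}

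We use Weil's height machine \cite[Part B]{HiSi00}, extended by linearity to
$\Pic(X)_\R$, in the following form.
\begin{itemize}
\item[(H1)] A class $L$ has a height $h_L$, which is well defined and linear in
$L$ up to bounded functions. We have $|h_L|\prec h$, and
$h_L\circ\phi=h_{\phi^*L}+O(1)$ for a morphism $\phi$.
\item[(H2)] (Northcott) A set of points of bounded degree on which $h$ is bounded
is finite.
\item[(H3)] If $L$ is big, then $h\prec 1+|h_L|$ on a dense open set. Hence a set
of points of bounded degree on which $h_L$ is bounded is not dense.
\end{itemize}
For (H3), write $L$ as a positive multiple of $H$ plus an effective $\R$-divisor,
whose height is bounded below off its support.

By the Mordell--Weil and N\'eron--Severi theorems, the classes of divisors defined
over $k$ form a finitely generated subgroup of $\Pic(X)$. Let
$W\subset\Pic(X)_\R$ be its real span. This space is finite-dimensional and stable
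under $f^*$. It maps onto $N^1(X)_\R$ with kernel $W\cap\Pic^0(X)_\R$. We fix
norms on $W$ and $N^1(X)_\R$, and write $T=f^*$ on both.

\begin{lem}\label{lem:spec}
\begin{itemize}
\item[]
\item[(i)] On $N^1(X)_\R$ we have $\|T^n\|\asymp\deg T^nH$. In particular, the
spectral radius of $T$ on this space is $\delta$.
\item[(ii)] Each eigenvalue $\lambda$ of $f^*$ on $\Pic^0(X)_{\mathbb C}$
satisfies $|\lambda|\leq\sqrt\delta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every curve is a component of a complete intersection of $m-1$ members of
$|NH|$ for some $N$. So $\deg$ is positive on non-zero nef classes, and by
compactness $\|L\|\asymp\deg L$ on the nef cone. Choose a basis of ample classes
$L_i$ with $H-L_i$ ample. Then
$\|T^nL_i\|\prec\deg T^nL_i\leq\deg T^nH\prec\|T^n\|$.

(ii) The characteristic polynomial of $f^*$ on $H^1(X(\mathbb C),\mathbb Z)$
annihilates the torus
$\Pic^0(X_{\mathbb C})\cong H^1(X(\mathbb C),\R)/H^1(X(\mathbb C),\mathbb Z)$, so
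$\lambda$ is one of its roots. By the Hodge decomposition, after conjugating
$\lambda$ if necessary, there is a holomorphic $1$-form $\eta\neq0$ with
$f^*\eta=\lambda\eta$. Let $\omega$ be a K\"ahler form in $c_1(H)$. Pulling back
the inequality $i\eta\wedge\bar\eta\leq c\,\omega$ by $f^n$ gives
$$0<|\lambda|^{2n}\int_{X(\mathbb C)} i\eta\wedge\bar\eta\wedge\omega^{m-1}
\leq c\deg T^nH .$$
Now take $n$-th roots.
\end{proof}

\section{A nef height bounded on the zero set}\label{sec:nef}

\begin{thm}\label{thm:nef}
There is a nef class $D\in W$ with $D\not\equiv0$ and $f^*D=\delta D$ such that:
\begin{itemize}
\item[(i)] $-c\leq h_D\leq c\,(1+\underline h_f)$ on $X(\Qb)$. In particular,
$h_D$ is bounded on $Z_f$.
\item[(ii)] If $f^*L\equiv\delta L$ for some big class $L$, then $D$ is big.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:spec}, $T$ has spectral radius $\delta$ on $W$, and its Jordan
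blocks with eigenvalues of modulus $\delta$ are the same on $W$ as on $N^1(X)_\R$.
Let $l+1$ be the largest size of such a block, and put $a_n=\delta^nn^l$ for
$n\geq1$. Then $\|T^n\|\asymp a_n$ on both spaces, and so $\deg T^nH\asymp a_n$.

Decompose $H=\sum_\lambda H_\lambda$ along the generalized eigenspaces of $T$ in
$W_{\mathbb C}$, with $H_\lambda=0$ if $\lambda$ is not an eigenvalue. If
$|\lambda|<\delta$, then $T^nH_\lambda/a_n\to0$. If $|\lambda|=\delta$, the
binomial theorem gives
$$\frac{T^nH_\lambda}{a_n}=\Bigl(\frac\lambda\delta\Bigr)^nD_\lambda+o(1),
\qquad D_\lambda=\frac{(T-\lambda)^lH_\lambda}{l!\,\lambda^l}.$$
Put $E=H_\delta$ and $D=D_\delta$. These classes are real, and $TD=\delta D$. The
averages of $(\lambda/\delta)^n$ tend to $0$ when $\lambda\neq\delta$, so
\begin{equation}\label{eq:lim}
D=\lim_{n\to\infty}\frac{T^nE}{a_n}
=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac{T^nH}{a_n}.
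\end{equation}
The second expression shows that $D$ is nef and that $\deg D>0$.

(i) Choose heights for a basis of $W$ and extend linearly. Then $L\mapsto h_L(x)$
is a linear form on $W$ for each $x$, and $|h_L\circ f-h_{TL}|\leq c\|L\|$.
Since $\delta>1$, we obtain
\begin{equation}\label{eq:tel}
|h_L\circ f^n-h_{T^nL}|
\leq\sum_{j=0}^{n-1}|h_{T^jL}\circ f-h_{T^{j+1}L}|\circ f^{n-1-j}
\leq c\,a_n\|L\|.
\end{equation}
For $L=H$ this reads
$$\Bigl|\frac{h(f^n(x))}{a_n}-h_{T^nH/a_n}(x)\Bigr|\leq c .$$
The classes $T^nH/a_n$ are bounded, so $l_f$ exists and $l_f\leq l$. The same
inequality gives $h_{T^nH/a_n}\geq-c$, and averaging as in \eqref{eq:lim} yields
$h_D\geq-c$. For $L=E$, we get from \eqref{eq:tel} and $|h_E|\prec h$ that
$$h_{T^nE/a_n}(x)\leq c+c\,\frac{h(f^n(x))}{a_n}
\leq c+c\,\frac{h(f^n(x))}{\delta^nn^{l_f}}.$$
The left side tends to $h_D(x)$, so the upper bound follows on taking lower limits.

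(ii) Scale $L$ so that $L-H$ is pseudo-effective. Then
$\deg T^nH\leq\deg T^nL=\delta^n\deg L$, which forces $l=0$. Choose $t>0$ with
$tH-L$ nef. Then $tT^nH/\delta^n-L$ is nef for every $n$, and so is $tD-L$ by
\eqref{eq:lim}. Hence $D$ is big.
\end{proof}

From now on $D$ denotes this class. Theorem \ref{thm:nef} and (H3) give the first
case of Theorem \ref{thm:main}.

\begin{cor}\label{cor:big}
If $D$ is big, then $Z$ is not dense. This applies whenever $f^*L\equiv\delta L$
for an ample $\R$-divisor $L$, for instance when $\rho(X)=1$. \qed
\end{cor}

\section{Automorphisms}\label{sec:aut}

\begin{thm}\label{thm:aut}
Suppose that $f$ is an automorphism, and that $\rho(X)\leq2$ or $\dim X=2$. Then
$Z$ is not dense.
\end{thm}

\begin{proof}
On the lattice $N^1(X)$ the map $f^*$ has determinant $\pm1$. It therefore has an
eigenvalue of modulus less than $1$, and $\delta'=\delta_{f^{-1}}>1$. Theorem
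\ref{thm:nef} for $f^{-1}$ gives a nef class $D'\not\equiv0$ with
$f^*D'=D'/\delta'$. Having different eigenvalues, $D$ and $D'$ are independent in
$N^1(X)_\R$. Their sum is big: it is interior to the nef cone if $\rho(X)=2$, and
on a surface $D\cdot D'>0$ by the Hodge index theorem.

Put $u=1+|h_D|+|h_{D'}|$. The open sets on which $h\prec u$ are stable under
finite unions. As $X$ is noetherian, there is a largest one, $U$, and it is
non-empty by (H3). Applying (H1) to $f$ and $f^{-1}$ gives $h\circ f\asymp h$ and
$u\circ f\asymp u$. Hence $h\prec u$ on $f(U)$, so $f(U)\subset U$.

Let $x\in Z\cap U$. Its forward orbit stays in $Z\cap U$, where $h_D$ is bounded.
The inequality $|h_{D'}\circ f|\leq|h_{D'}|/\delta'+c$ bounds
$\limsup_n|h_{D'}(f^n(x))|$ independently of $x$. So there is a constant $c_0$,
independent of $x$, such that $f^n(x)$ lies in
$$S=\{y\in Z\mid h(y)\leq c_0\}$$
for all large $n$. The set $S$ is finite by (H2). Since $f$ is injective, $x$ is
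periodic, and so $x$ itself lies in $S$. Thus $Z\subset S\cup(X\setminus U)$.
\end{proof}

\section{Abelian varieties}\label{sec:ab}

\begin{thm}\label{thm:ab}
If $X$ is an abelian variety, then $Z$ is not dense.
\end{thm}

We recall the standard facts that we need; see \cite[B.5]{HiSi00} and
\cite{Mum70}. For $L\in\Pic(X)_\R$ there are a unique symmetric bilinear form
$b_L$ and a unique additive function $\ell_L$ on $X(\Qb)$ with
$$h_L(x)=\tfrac12b_L(x,x)+\ell_L(x)+O(1).$$
They depend linearly on $L$, and $b_H$ is positive definite on $X(\Qb)_\R$. For
$L\in\Pic(X)$, let $\phi_L\colon X\to\Pic^0(X)$ be the homomorphism
$y\mapsto\tau_y^*L-L$, where $\tau_y$ is translation by $y$. It is non-zero if
$L\not\equiv0$, and $\phi_H$ is an isogeny. By (H1), $b_L(\cdot,y)$ is the unique
additive height attached to $\phi_L(y)$.

\begin{proof}[Proof of Theorem \ref{thm:ab}]
Put $q(x)=b_D(x,x)$. Since $h_D$ is bounded below, $q\geq0$. Let $x,y\in Z$, and
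choose $z$ with $2z=x+y$. By the parallelogram law and Theorem \ref{thm:nef} (i),
$$\tfrac14q(x-y)=h_D(x)+h_D(y)-2h_D(z)+O(1)\leq c.$$
Write $f$ as a homomorphism $g$ followed by a translation. Comparing quadratic
parts in $h_D\circ f=\delta h_D+O(1)$ gives $q\circ g=\delta q$. As
$f(Z)\subset Z$, the numbers $\delta^nq(x-y)=q(f^n(x)-f^n(y))$ are bounded. Hence
$q(x-y)=0$, and $b_D(\cdot,x-y)=0$ by the Cauchy--Schwarz inequality.

Write $D=\sum_it_iL_i$, where $L_i\in\Pic(X)$, the real numbers $t_i$ are linearly
independent over $\mathbb Q$, and $L_1\not\equiv0$. Since $\phi_H$ is an isogeny,
there are an integer $N\geq1$ and homomorphisms $\psi_i\in\End(X)$ with
$\phi_H\circ\psi_i=N\phi_{L_i}$. Note that $\psi_1\neq0$. For $x,y\in Z$ we have
$$0=Nb_D(\cdot,x-y)=b_H\Bigl(\cdot,\sum_it_i\psi_i(x-y)\Bigr),$$
so $\sum_it_i\psi_i(x-y)=0$ in $X(\Qb)_\R$. By the independence of the $t_i$, the
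point $\psi_1(x-y)$ is torsion. These torsion points have bounded degree and
bounded height, so they are finite in number by (H2). Thus $Z$ lies in finitely
many fibres of $\psi_1$.
\end{proof}

\section{Non-invertible endomorphisms on surfaces}\label{sec:surf}

In this section $X$ is a surface and $d$ is the topological degree of $f$. Since
$f_*f^*=d$, the map $f_*$ is bijective on $N^1(X)_\R$. So $f$ contracts no curve
and is finite. If $d=1$, it is an automorphism. The next result therefore
completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:surf}
If $X$ is a surface and $d\geq2$, then $Z$ is not dense.
\end{thm}

Let $R\sim K_X-f^*K_X$ be the ramification divisor. Call an irreducible curve $C$
\textit{null} if $D\cdot C=0$. As $D\cdot f_*C=\delta\,D\cdot C$, a curve is null
exactly when its image is null.

A \textit{fibration} is a surjective morphism $\pi\colon X\to B$ with connected
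fibres onto a smooth curve. We write $F$ for a fibre and $\gamma$ for the genus of
$B$. If $f^*F\equiv eF$, then $\pi\circ f$ is constant on the fibres of $\pi$, so
$\pi\circ f=g\circ\pi$ for an endomorphism $g$ of $B$ of degree $e$. We then say
that $f$ \textit{descends} to $g$.

We need three lemmas. The first uses the familiar principle that many disjoint
curves come from a fibration (cf.~\cite{BPS16}).

\begin{lem}\label{lem:null}
If there are infinitely many null curves, then $Z$ is not dense.
\end{lem}

\begin{proof}
Since $D\in W$, the conjugates over $k$ of a null curve are null. Summing over
Galois orbits gives infinitely many divisors defined over $k$, no two with a
common component. Their classes lie in a finitely generated group, so they satisfy
a non-trivial relation. This gives non-zero effective divisors $M\sim M'$ over
$k$, made of null curves and without common components. Now $D\cdot M=0$ and
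$M^2=M\cdot M'\geq0$. By the Hodge index theorem, $M\equiv tD$ for some $t>0$, and
$M\cdot M'=0$. Thus $M$ and $M'$ are disjoint, and are fibres of a morphism
$X\to\PP^1$. Let $\pi\colon X\to B$ be the fibration in its Stein factorization.

The fibre class is proportional to $D$, so $f$ descends to $B$. Hence every $T^nM$
lies in the subspace $W\cap\pi^*\Pic(B)_\R$. Lemma \ref{lem:spec} (ii), applied to
the numerically trivial class $M-tD$, shows that $\delta^{-n}T^nM\to tD$ in $W$.
Therefore $D=\pi^*A$ with $A\in\Pic(B)_\R$, necessarily of positive degree. The
height $h_A$ is bounded on $\pi(Z)$, so $\pi(Z)$ is finite by (H3).
\end{proof}

The second lemma is a variant of \cite[Theorem 5.2]{MeZh19}. For the use of the
ramification divisor, and of base change along a totally invariant multisection,
compare \cite{MeZh19}, \cite{MaYo19} and \cite{MMSZ20}. The proof uses only that
$D\not\equiv0$ is nef and $f^*D\equiv\delta_fD$ with $\delta_f>1$.

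\begin{lem}\label{lem:bundle}
If $\pi\colon X\to B$ is a $\PP^1$-bundle and $D^2=0$, then there are infinitely
many null curves.
\end{lem}

\begin{proof}
Suppose there are finitely many. The map $C\mapsto f(C)$ is surjective on this
finite set, hence bijective. Passing to an iterate, we may assume that
$f^{-1}(C)=C$ for every null curve $C$.

The fibres are not null, so we may scale $D$ to have $D\cdot F=1$. Then $D,F$ is a
basis of $N^1(X)_\R$, and these classes span its two isotropic lines. The map
$f^*$ permutes the two lines and preserves the first. So $f^*F\equiv eF$ with
$e\leq\delta$, and $f$ descends to a map $g$ of degree $e$. From $K_X\cdot F=-2$
and $K_X^2=8(1-\gamma)$ we get $K_X\equiv-2D+(2\gamma-2)F$.

As $D$ and $F$ are nef, every curve is numerically a non-negative combination of
them, and has non-negative self-intersection. If $\gamma=0$, this forces
$X=\PP^1\times\PP^1$, and the second ruling consists of null curves. So
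$\gamma\geq1$, and the Hurwitz formula for $g$ gives $(e-1)(\gamma-1)=0$. Thus
$$R\equiv K_X-f^*K_X\equiv2(\delta-1)D,$$
and every component of $R$ is null. A null curve $C$ is numerically a positive
multiple of $D$, so $f^*C=\delta C$ as divisors, and $C$ has multiplicity
$\delta-1$ in $R$. Intersecting $R$ with $F$, we find
\begin{equation}\label{eq:two}
\sum_{C\text{ null}}C\cdot F=2 .
\end{equation}

Suppose first that some null curve is a section. By \eqref{eq:two} there are two
null sections $C_1\neq C_2$. Their difference is numerically trivial and is
multiplied by $\delta$ under $f^*$, so it is zero in $\Pic(X)_\R$ by Lemma
\ref{lem:spec} (ii). Hence $NC_1\sim NC_2$ for some $N\geq1$. The resulting pencil
covers $X$ by null curves, a contradiction.

In general, take a null curve $C$, which exists by \eqref{eq:two}, and let $B'$ be
its normalization. The map $f|_C$ lifts to an endomorphism $g'$ of $B'$ lying over
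$g$, and $g'$ has degree $e$. So $f'=(f,g')$ is a surjective endomorphism of the
$\PP^1$-bundle $X'=X\times_BB'$ over $B'$. Let $p\colon X'\to X$ be the finite
projection. The nef class $p^*D$ and the fibre class of $X'$ are isotropic
eigenvectors of $f'^*$ with eigenvalues $\delta$ and $e$, so $\delta_{f'}=\delta$.
The null curves for $p^*D$ are the curves lying over null curves of $X$. They are
finite in number and include the tautological section. We have just shown this to
be impossible.
\end{proof}

The third lemma and its proof are due to Nakayama \cite{Nak02}.

\begin{lem}\label{lem:neg}
If $d\geq2$ and $C$ is an irreducible curve with $C^2<0$, then
$(f^n)^*C=d^{n/2}C$ for some $n\geq1$.
\end{lem}

\begin{proof}
Let $C'$ be an irreducible curve with $f(C')=f(C)$. Since $f_*$ is injective, $C'$
is numerically a positive multiple of $C$. So $C\cdot C'<0$ and $C'=C$. Hence
$f^*f(C)=aC$ and $d\,f(C)^2=a^2C^2<0$, where $a=1$ unless $C$ is a component of
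$R$. The same then applies to each $C_j=f^j(C)$. A non-zero integer cannot be
divided by $d$ indefinitely, so $C_j$ is a component of $R$ for infinitely many
$j$. Thus $C_j=C_{j+n}$ for some $j$ and some $n\geq1$, and taking preimages gives
$C=C_n$. So $(f^n)^*C$ is a multiple of $C$, and self-intersections show that the
factor is $d^{n/2}$.
\end{proof}

Finally, we recall the part of the Enriques classification that we use, together
with Kodaira's canonical bundle formula.

\begin{thm}[{\cite[Chapters V--VII]{BHPV04}}]\label{thm:class}
Let $X$ be a smooth projective surface of Kodaira dimension $\kappa$.
\begin{itemize}
\item[(i)] If $\kappa=-\infty$, then $X$ is $\PP^2$, a $\PP^1$-bundle over a
curve, or an iterated blow-up of such a bundle.
\item[(ii)] If $\kappa\geq0$ and the topological Euler characteristic is zero,
then $X$ is abelian, bielliptic, or minimal with $\kappa=1$.
\item[(iii)] A bielliptic surface has Picard number two and has two fibrations
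with non-proportional fibre classes.
\item[(iv)] A minimal surface with $\kappa=1$ has a fibration whose general fibre
has genus one. If its multiple fibres have multiplicities $m_1,\dots,m_s$, then
$K_X\equiv tF$ with
$$t=2\gamma-2+\chi(\mathcal O_X)+\sum_{i=1}^s(1-1/m_i)>0.$$
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Suppose that $Z$ is dense. By Corollary \ref{cor:big}, Theorem \ref{thm:ab} and
Lemma \ref{lem:null}, we have $D^2=0$, the surface $X$ is not abelian, and there
are only finitely many null curves. In particular, $D\cdot F>0$ for every
fibration of $X$.

\smallskip
\textbf{The case $\kappa=-\infty$.}
Since $D^2=0$, the surface is not $\PP^2$, and by Lemma \ref{lem:bundle} it is not
a $\PP^1$-bundle. So it has a fibration with a reducible fibre. The components of
this fibre have negative self-intersection, and Lemma \ref{lem:neg} gives
$(f^n)^*F\equiv d^{n/2}F$ for some $n\geq1$. Then
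$$d^n\,D\cdot F=(f^n)^*D\cdot(f^n)^*F=\delta^nd^{n/2}\,D\cdot F,$$
so $(f^n)^*F\equiv\delta^nF$. The nef class
$L=D+\sum_{j=0}^{n-1}\delta^{-j}(f^j)^*F$ satisfies $f^*L\equiv\delta L$ and
$L^2\geq2D\cdot F>0$. By Theorem \ref{thm:nef} (ii), $D$ is big, a contradiction.

\smallskip
\textbf{The case $\kappa\geq0$.}
We have $K_X\sim(f^n)^*K_X+\sum_{j<n}(f^j)^*R$, and a multiple of $K_X$ is
effective. If $R\neq0$, then $K_X\cdot H\geq n$ for every $n$, which is absurd. So
$f$ is \'etale. Both $\chi(\mathcal O_X)$ and the topological Euler characteristic
are multiplicative in \'etale covers, so both vanish. If $X$ were bielliptic, its
two fibre classes would span the two isotropic lines of $N^1(X)_\R$, and $D$ would
be orthogonal to one of them. Hence $X$ has a fibration $\pi\colon X\to B$ as in
Theorem \ref{thm:class} (iv).

From $f^*K_X\sim K_X$ we get $f^*F\equiv F$, so $f$ descends to an automorphism
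$g$ of $B$. As $f$ is \'etale, $g$ permutes the $s$ points under the multiple
fibres. Since $2\gamma-2+s\geq t>0$, only finitely many automorphisms of $B$ do
so. Passing to an iterate of $f$, and keeping $D$, we may assume that $g$ is the
identity.

Now $f$ induces a self-map of degree $d\geq2$ of the geometric generic fibre,
which is an elliptic curve once an origin is chosen. The map $x\mapsto f(x)-x$ is
non-constant there, so $f$ has a fixed point. This point defines a curve
$\Gamma\subset X$ which dominates $B$ and is fixed pointwise by $f$. Then
$D\cdot\Gamma=D\cdot f_*\Gamma=\delta\,D\cdot\Gamma$, so $\Gamma$ is null. As $f$
is \'etale, $(f^n)^*\Gamma$ is a sum of distinct null curves. But
$$(f^n)^*\Gamma\cdot F=(f^n)^*\Gamma\cdot(f^n)^*F=d^n\,\Gamma\cdot F$$
is unbounded, which contradicts the finiteness of the set of null curves.
\end{proof}

\end{document}
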